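\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ppp}{\hfill\rule{1ex}{1ex}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\title{The Gradient of the Total Gauss-Bonnet Curvatures\\ from One Stokes Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The integral of the Gauss-Bonnet curvature of order $2k$, as a functional of
the metric, has for gradient one half of the Einstein-Lovelock tensor. We give
a short proof of this theorem. Along a path of metrics, the integrands are the
slices of a single differential form on a cylinder, and one use of the product
rule shows that the exterior derivative of this form is the gradient. We never
compute the variation of the Levi-Civita connection, of the curvature or of
the volume element, and no term has to be recognized as a divergence.
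\end{abstract}

\section{Introduction and Statement of the Results}

Throughout, $M$ is a compact smooth $n$-manifold without boundary and
$\mathcal M$ is the set of its Riemannian metrics. We give $\mathcal M$ the
$C^2$ norm, or any stronger one, such as the $L^2$-Sobolev norm of order
$s>2+n/2$. We write $\mu_g$ for the volume element of $g$ and $\langle\,,\rangle$
for the pointwise scalar product of tensors.

The model for what follows is Hilbert's formula: the gradient of
$g\mapsto\int_M{\rm scal}\,\mu_g$ is $\frac12{\rm scal}\,g-{\rm Ric}$. The scalar
curvature is twice the first of the Gauss-Bonnet curvatures $h_2,h_4,\dots$,
whose definition is recalled in section 2. Their integrals are the functionals
$$H_{2k}(g)=\int_M h_{2k}\,\mu_g .$$
Berger \cite{Berger} found that no derivative of the curvature tensor $R$ enters
the gradient of $H_4$, and asked whether this holds for every $k$. The answer
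is the following theorem, which we state in the form given by Labbi
\cite{Labbi}.

\medskip\noindent
{\bf Main Theorem.} {\sl Let $2\le 2k\le n$. The functional $H_{2k}$ is
differentiable on $\mathcal M$. Its derivative at $g$, in the direction of a
symmetric $2$-tensor $h$, is
$$H_{2k}'h=\frac12\int_M\Bigl\langle h_{2k}\,g-\frac{c^{2k-1}R^k}{(2k-1)!}\,,\,
h\Bigr\rangle\,\mu_g ,$$
where $R^k$ is the $k$-th power of $R$ as a double form and $c$ is the
contraction.}

\medskip
The case $k=1$ is Hilbert's formula. For $2k=n$ the right hand side vanishes,
in agreement with the Gauss-Bonnet theorem, which we do not use.

The theorem goes back to Lovelock \cite{Lovelock}, who used tensor calculus;
see also Kuz'mina \cite{Kuzmina}. Labbi's proof linearizes $R$ and disposes of
the second order terms by a Hodge theory of double forms. Gilkey, Park and
Sekigawa \cite{GPS} use invariant theory and the Gauss-Bonnet theorem. The
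simplest earlier proof known to us is the coframe argument of the physics
literature, see \cite{Zumino} and \cite[section 1]{GW1}. Written for metrics,
it has four steps:
\begin{itemize}
\item[(a)] lift the path of metrics to a path of orthonormal coframes $\theta$,
and differentiate the integrand in time;
\item[(b)] linearize the curvature form, $\dot\Omega=D\dot\omega$, where the
variation $\dot\omega$ of the connection form is a tensor;
\item[(c)] use $D\theta=0$, $D\Omega=0$ and the product rule again, now on $M$,
to exhibit the terms containing $\dot\Omega$ as an exact form, which Stokes'
theorem removes;
\item[(d)] identify the remaining term by linear algebra.
\end{itemize}

Our proof has no step (b), chooses no path of coframes, and replaces (a) and
(c) by a single differentiation. The point is to treat time as one more
coordinate. On the cylinder over $M$, the metrics $g+th$ and their curvatures
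extend to double forms $\bar g$ and $\bar R$ with
$$D\bar g=\tfrac12\,dt\,\bar h,\qquad D\bar R=0 .$$
The first equation is a two-line check and the second is the Bianchi identity.
The theorem is then Stokes' formula for $\bar g^{\,n-2k}\bar R^k$. Step (d) is
kept, as Lemma \ref{algebra}.

The ingredients are not new. Passing to a cylinder is the classical way to show
that characteristic classes do not depend on the connection
\cite[Appendix C]{MS}. Our connection comes from the generalized cylinder of
B\"ar, Gauduchon and Moroianu \cite{BGM}. Writing $h_{2k}$ as a product of $g$'s
and $R$'s is the starting point of \cite{Labbi}. The closest earlier
construction is that of Gravanis and Willison \cite[section 5]{GW2}, who extend
the Lovelock form to the product of $M$ with a simplex in order to obtain
junction terms. They work on a subset where the coframe does not depend on the
parameters, so that the form is closed, and then vary the action in the usual
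way. Here the metric moves, the form is not closed, and its differential is
itself the first variation. We have not found this derivation in the literature.

Section 2 contains the linear algebra, section 3 the two equations above, and
section 4 the proof of the main theorem.

\section{Preliminaries}

Let $E$ be a vector bundle over a manifold $Z$. A {\em double form} of type
$(p,q)$ is a section of $\Lambda^pT^*Z\otimes\Lambda^qE^*$. Double forms are
multiplied by the rule
$$(\alpha\otimes a)(\beta\otimes b)=(\alpha\wedge\beta)\otimes(a\wedge b),$$
so two forms of types $(p,q)$ and $(p',q')$ commute up to the sign
$(-1)^{pp'+qq'}$. If $E$ has a metric and a metric connection $\nabla$, its
curvature is the $(2,2)$-form
\begin{equation}\label{curv}
(v\wedge w,\,z\wedge u)\longmapsto
\bigl\langle\nabla_v\nabla_wu-\nabla_w\nabla_vu-\nabla_{[v,w]}u,\;z\bigr\rangle .
\end{equation}

In the rest of this section $Z=M$ is oriented and $E=TM$, with the metric $g$
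and its Levi-Civita connection. Then (\ref{curv}) is the Riemann tensor $R$,
and $g$ and $h$ are $(1,1)$-forms. The contraction is
$c\omega(\cdot,\cdot)=\sum_i\omega(e_i\wedge\cdot,e_i\wedge\cdot)$, where
$(e_i)$ is any orthonormal basis.

\begin{definition}
The Gauss-Bonnet curvature and the Einstein-Lovelock tensor of order $2k$ are
$$h_{2k}=\frac{c^{2k}R^k}{(2k)!},\qquad
T_{2k}=h_{2k}\,g-\frac{c^{2k-1}R^k}{(2k-1)!}.$$
\end{definition}

From now on $m=n-2k$, and expressions with the factor $m\,g^{m-1}$ are read as
zero when $m=0$.

\begin{lemma}\label{algebra}
For every symmetric $2$-tensor $h$,
$$g^mR^k=m!\;h_{2k}\;\mu_g\otimes\mu_g,\qquad
m\,h\,g^{m-1}R^k=m!\;\langle T_{2k},h\rangle\;\mu_g\otimes\mu_g .$$
\end{lemma}
{\bf Proof.} At a given point, take an orthonormal basis $(e_j)$ with dual
basis $(e^j)$ such that $h=\sum_j\lambda_j\,e^j\otimes e^j$. For a set $I$ of
$2k$ indices, let $e_I$ be the wedge product of the corresponding vectors and
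put $K_I=R^k(e_I,e_I)$. By the definition of $c$,
$$h_{2k}=\sum_IK_I,\qquad
T_{2k}(e_j,e_j)=\sum_IK_I-\sum_{I\ni j}K_I=\sum_{I\not\ni j}K_I .$$
The forms $e^j\otimes e^j$ commute and have square zero. The product of those
with $j\notin I$, multiplied by $R^k$, is $K_I\,\mu_g\otimes\mu_g$. Hence
$$(g+sh)^mR^k=m!\,\sum_IK_I\prod_{j\notin I}(1+s\lambda_j)\;\mu_g\otimes\mu_g .$$
The two formulas are the coefficients of $s^0$ and $s^1$. \ppp

\section{The Second Bianchi Map on a Cylinder}

Let $E\to Z$ carry a metric connection $\nabla$. The second Bianchi map, or
exterior covariant derivative, is defined on $(p,q)$-forms by
$$D(\alpha\otimes a)=d\alpha\otimes a+(-1)^p\,\alpha\wedge\nabla a .$$
It commutes with the identification of $E$ and $E^*$ given by the metric, and
for $\omega$ of type $(p,q)$ it satisfies the product rule
\begin{equation}\label{product}
D(\omega\eta)=(D\omega)\,\eta+(-1)^p\,\omega\,D\eta .
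\end{equation}
The Bianchi identity states that $D$ annihilates the curvature (\ref{curv}).
This is true for any $E$, $Z$ and $\nabla$: in a local frame it is the equation
$d\Omega=\Omega\wedge\omega-\omega\wedge\Omega$, which results from applying $d$
to $\Omega=d\omega+\omega\wedge\omega$.

Now let $g_t=g+th$, with $t$ in an open interval $J\ni0$ on which $g_t$ is
positive definite. We take
$$Z=J\times M,\qquad \pi:Z\to M,\qquad E=\pi^*TM,$$
and give $E$ the metric $g_t$ over the slice $\{t\}\times M$. A section $z$ of
$E$ is a time-dependent vector field on $M$. Define a connection on $E$ by
$$\nabla_xz=\nabla^{g_t}_xz\quad(x\in TM),\qquad
\nabla_{\partial_t}z=\dot z+\tfrac12Az,$$
where $\nabla^{g_t}$ is the Levi-Civita connection and $g_t(Az,u)=h(z,u)$. It is
metric, since each $\nabla^{g_t}$ is, and
$$\partial_t\bigl(g_t(z,u)\bigr)=h(z,u)+g_t(\dot z,u)+g_t(z,\dot u)
=g_t(\nabla_{\partial_t}z,u)+g_t(z,\nabla_{\partial_t}u).$$
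Let $\bar R$ be its curvature, and define two $(1,1)$-forms on $Z$ by
$$\bar g(v,z)=g_t(\pi_*v,z),\qquad \bar h(v,z)=h(\pi_*v,z).$$
On the slice $\{t\}\times M$, the forms $\bar g$, $\bar h$ and $\bar R$ restrict
to $g_t$, $h$ and the Riemann tensor of $g_t$. We regard $dt$ as a $(1,0)$-form.

\begin{lemma}\label{cylinder}
We have $D\bar g=\frac12\,dt\,\bar h$ and $D\bar R=0$.
\end{lemma}
{\bf Proof.} The second equation is the Bianchi identity. For the first, the
metric identifies $\bar g$ with the $E$-valued $1$-form $\pi_*$. If $x,y$ are
vector fields on $M$ that do not depend on $t$, then
$$(D\pi_*)(x,y)=\nabla_xy-\nabla_yx-[x,y]=0,\qquad
(D\pi_*)(\partial_t,x)=\nabla_{\partial_t}x=\tfrac12Ax .$$
These are the values of $\frac12\,dt\,\bar h$ under the same identification.
\ppp

\section{Proof of the Main Theorem}

We may assume that $M$ is oriented, because passing to the orientation cover
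doubles both sides of the formula. In a chart, $h_{2k}\mu_g$ is a smooth
function of the $2$-jet of $g$. By Taylor's formula and compactness, $H_{2k}$ is
therefore differentiable for the $C^2$ norm, and so for any stronger norm. It
remains to find its derivative along the path $g_t=g+th$.

The volume forms $\mu_{g_t}$ make up a section $\mu$ of the line bundle
$\Lambda^nE^*$. This section has unit length, so it is parallel. Define an
ordinary $n$-form $\Phi$ on $Z$ by
$$\bar g^{\,m}\bar R^k=m!\;\Phi\otimes\mu .$$
By Lemma \ref{algebra}, $\Phi$ restricts to $h_{2k}(g_t)\,\mu_{g_t}$ on each
slice. The product rule (\ref{product}) and Lemma \ref{cylinder} give
$$m!\;d\Phi\otimes\mu=D\bigl(\bar g^{\,m}\bar R^k\bigr)
=m\,(D\bar g)\,\bar g^{\,m-1}\bar R^k
=\tfrac12\,dt\;m\,\bar h\,\bar g^{\,m-1}\bar R^k .$$
The product of $dt$ with a form depends only on the restrictions of that form
to the slices. So Lemma \ref{algebra} applies again, and
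\begin{equation}\label{key}
d\Phi=\tfrac12\,\bigl\langle T_{2k}(g_t),h\bigr\rangle_{g_t}\;dt\wedge\mu_{g_t}.
\end{equation}
Stokes' formula on $[a,b]\times M\subset Z$ now reads
$$H_{2k}(g_b)-H_{2k}(g_a)=\frac12\int_a^b\!\!\int_M
\bigl\langle T_{2k}(g_t),h\bigr\rangle_{g_t}\,\mu_{g_t}\,dt .$$
Differentiating with respect to $b$ at $b=0$ gives the theorem. \ppp

\medskip\noindent
{\sc Remarks.}
\begin{enumerate}
\item The connection $\nabla$ is the part tangent to the slices of the
Levi-Civita connection of $dt^2+g_t$, and $\frac12A$ is, up to sign, the shape
operator of the slices \cite[section 4]{BGM}. This is where the factor $\frac12$
in the theorem comes from.
\item The derivatives of $h$ occur only in the components of $\bar R$ that
contain $dt$. These components never have to be computed: they vanish on the
slices, and in $d\Phi$ they are multiplied by $dt$. This explains the phenomenon
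observed by Berger.
\item The argument rests on the same two facts as the coframe proof, namely
the absence of torsion and the Bianchi identity. Indeed, in a frame parallel
along $\partial_t$, the $dt$-component of $D\bar R=0$ is the formula
$\dot\Omega=D\dot\omega$ of step (b). The saving is that this component need not
be extracted, substituted and integrated by parts.
\item For $2k=n$, formula (\ref{key}) says that $\Phi$ is closed, and the proof
reduces to the usual one that the integral of the Euler form does not depend on
the metric.
\end{enumerate}

\end{document}
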